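\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\ov}{\overline}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\title[Simultaneous non-vanishing to an arbitrary modulus]{Simultaneous non-vanishing for Dirichlet $L$-functions to an arbitrary modulus}
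\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be any large integer and let $\omega_1,\omega_2,\omega_3$ be any characters modulo $q$. We prove that the three central values $L(\chi\omega_j,\frac12)$ are all at least $\exp(-\sqrt{\log\log q})$ in modulus for a positive proportion of the characters $\chi$ modulo $q$. Zacharias obtained this for prime $q$, with the lower bound $1/\log q$. The main step is an asymptotic formula for the twisted cubic moment, with error $O(q^{-1/16+\eps})$ for cube-free $q$ and $O(q^{-1/64+\eps})$ for all $q$. The earlier error term was $O(q^{-1/64+\eps})$, for prime $q$ only.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

No Dirichlet $L$-function is believed to vanish at $s=\frac12$. Iwaniec and Sarnak \cite{IS} confirmed this for asymptotically at least one third of the primitive characters to any large modulus. Such a proportion says nothing about several twists at once, since the sets on which they are non-zero could be disjoint.

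For a \emph{prime} modulus $q$ and arbitrary characters $\omega_1,\omega_2,\omega_3$ modulo $q$, Zacharias \cite[Theorem 1.1]{Z1} showed that a positive proportion of the $\chi$ modulo $q$ satisfy $|L(\chi\omega_j,\frac12)|\ge 1/\log q$ for $j=1,2,3$. Two recent developments also concern prime moduli. Bui, Florea and Milinovich \cite{BFM} obtain a positive proportion for four central values under the Generalized Riemann Hypothesis. Fouvry, Kowalski, Michel and Sawin \cite{FKMS} find $\gg q/(\log q)^{12}$ characters with $L(\chi^a,\frac12)L(\chi^b,\frac12)L(\chi^c,\frac12)\ne0$.

Here $q$ is an arbitrary integer and $\omega_1,\omega_2,\omega_3$ are arbitrary characters modulo $q$, primitive or not. For $(a,q)=1$ we consider the cubic moment
\[
\mathscr T(a;q):=\frac1{\varphi(q)}\sum_{\substack{\chi\ (\mathrm{mod}\ q)\\ \chi\ne\ov\omega_1,\ov\omega_2,\ov\omega_3}}\ov\chi(a)\prod_{j=1}^3L\left(\chi\omega_j,\half\right).
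\]
Our first result removes the hypothesis on the modulus from Zacharias's theorem and raises the lower bound.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every sufficiently large integer $q$ and all characters $\omega_1,\omega_2,\omega_3$ modulo $q$,
\[
\left|\left\{\chi\ (\mathrm{mod}\ q):\ \min_{1\le j\le3}\left|L\left(\chi\omega_j,\half\right)\right|\ge\exp\left(-\sqrt{\log\log q}\right)\right\}\right|\ge c\,\varphi(q).
\]
\end{theorem}

Unless two of the twists are strongly anti-correlated on the primes, the three values can even be made large.

\begin{theorem}\label{thm:large}
For every $V>0$ there is $c(V)>0$ with the following property. If $q$ is large in terms of $V$ and
\begin{equation}\label{eq:hyp}
\Re\sum_{p\le q}\frac{\omega_i\ov\omega_j(p)}{p}\ge-\frac13\log\log q\qquad(1\le i<j\le3),
\end{equation}
then $\min_j|L(\chi\omega_j,\frac12)|\ge\exp(V\sqrt{\log\log q})$ for at least $c(V)\varphi(q)$ characters $\chi$ modulo $q$.
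\end{theorem}

Both theorems rest on the next formula. We write $d_\omega=\omega_1*\omega_2*\omega_3$ for the Dirichlet convolution, and $q_0=\prod_{p^n\|q,\ n\ge3}p^n$ for the cube-full part of $q$.

\begin{theorem}\label{thm:cubic}
For every $q$, all characters $\omega_1,\omega_2,\omega_3$ modulo $q$ and all $1\le a\le q$ coprime to $q$,
\[
\mathscr T(a;q)=\frac{d_\omega(a)}{\sqrt a}+O_\eps\left(q^{-\frac1{16}+\eps}+q_0^{\frac7{64}}q^{-\frac18+\eps}\right).
\]
In particular the error is $O(q^{-1/16+\eps})$ if $q_0\le q^{4/7}$, and it is always $O(q^{-1/64+\eps})$.
\end{theorem}

\begin{remark}
For prime $q$, the exponent in \cite[Theorem 1.3]{Z1} is $1/64$. When the $\omega_j$ are trivial, the cubic moment is closely tied to the distribution of $d_3$ in arithmetic progressions \cite{FI,HB}, and $1/16$ corresponds to the exponent of distribution $\frac12+\frac1{30}$ found by Sharma \cite{Sh} for square-free moduli and high odd prime powers. His bilinear estimates are for forms of level one, and do not cover twists whose conductor may be as large as $q$.
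\end{remark}

\begin{remark}
The Gaussian law predicted by Keating and Snaith \cite{KS} would rule out a positive proportion in Theorem \ref{thm:large} when $V\to\infty$. Condition \eqref{eq:hyp} holds for large $q$ if the $\omega_i\ov\omega_j$ have bounded conductor. It holds for \emph{all} twists as soon as Dirichlet $L$-functions have a fixed zero-free half-plane, because the sum in \eqref{eq:hyp} is then $O(\log\log\log q)$ for every non-principal character. Such a half-plane is the main result of the preprint \cite{OAI}. None of our proofs uses it.
\end{remark}

\begin{remark}
We do not increase the number of $L$-functions. With four factors, H\"older's inequality would call for more than the fourth moment. We also do not compute $c$, and we do not treat the cusp forms considered in \cite{Z1}.
\end{remark}

Throughout, $\E$ is the average over all characters modulo $q$, $e(x)=e^{2\pi ix}$, $\widehat g(y)=\int g(x)e(-xy)\,dx$, and $\tau$ is the divisor function. A star restricts a sum to invertible residues. The modulus $q$ is large, and $\eps>0$ is small and may change from line to line. No implied constant depends on the characters or on $a$.

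\subsection{The mollification method}
Put $\theta=1/200$. Fix a smooth $F:\R\to[0,1]$ supported in $[-1,\theta]$ and equal to $1$ on $[0,\theta/2]$, and set
\[
\Mc(\chi):=\sum_{\ell\ge1}\frac{\mu(\ell)\chi(\ell)}{\sqrt\ell}F\left(\frac{\log\ell}{\log q}\right).
\]
Let $Z(\chi)=L(\chi,\frac12)\Mc(\chi)$ for non-principal $\chi$, and $Z(\chi_0)=0$ for the principal character. Let $\Pi(\chi)=Z(\chi\omega_1)Z(\chi\omega_2)Z(\chi\omega_3)$.

\begin{cor}\label{cor:first}
If $\phi(\chi)=\sum_a\phi_a\ov\chi(a)$, where $a$ runs over the invertible residues modulo $q$, then
\[
\E(\Pi\phi)=\E(\phi)+O\Big(q^{-\theta/5}\sum_a|\phi_a|\Big).
\]
\end{cor}

\begin{proof}
We may take $\phi=\ov\chi(a)$ with $1\le a\le q$. Write $\prod_j\Mc(\chi\omega_j)=\sum_{\ell\le q^{3\theta}}\lambda(\ell)\chi(\ell)\ell^{-1/2}$, with $\lambda$ supported on integers coprime to $q$. Define $1\le n_\ell\le q$ by $\ell n_\ell\equiv a\pmod q$. By Theorem \ref{thm:cubic},
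\[
\E(\Pi\phi)=\sum_{\ell}\frac{\lambda(\ell)d_\omega(n_\ell)}{\sqrt{\ell n_\ell}}+O\left(q^{\frac{3\theta}2-\frac1{64}+\eps}\right).
\]
If $\ell\nmid a$ then $\ell n_\ell>q$, so these terms give $O(q^{3\theta-1/2+\eps})$. The others add up to $(\lambda*d_\omega)(a)/\sqrt a$. Up to $q^{\theta/2}$, $\lambda$ agrees with the convolution inverse of $d_\omega$. Hence this quantity is $1$ for $a=1$, is $0$ for $1<a\le q^{\theta/2}$, and is $O(q^{-\theta/4+\eps})$ otherwise.
\end{proof}

The second input is proved in Section \ref{sec:fourth}.

\begin{proposition}\label{prop:fourth}
We have $\E|Z|^4\ll1$. Consequently $\E|\Pi|^{4/3}\ll1$.
\end{proposition}

Asymptotic formulae for mollified fourth moments are due to Zacharias \cite{Z2} for prime $q$, and to Gao, Wu and Zhao \cite{GWZ} for even primitive characters to a general modulus. We need only an upper bound, but we need it for all characters, so we give a direct proof.

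As in \cite[Appendix D]{GT}, we handle $F$ by Fourier inversion: there is a Schwartz function $f$ such that
\begin{equation}\label{eq:F}
F\left(\frac{\log\ell}{\log q}\right)=\int_\R f(\xi)\,\ell^{-(1+i\xi)/\log q}\,d\xi.
\end{equation}
The resulting Euler products are controlled by the following consequence of Mertens's estimates:
\begin{equation}\label{eq:mertens}
\sum_{p\le q^2}\frac1p\min\left(1,\frac{T\log p}{\log q}\right)\ll\log(2T)\qquad(T\ge1).
\end{equation}
We also compare the mollifier with a short sum over primes, in the manner of \cite{RS}. Put $\mathcal L=\log\log q$, $y=q^{1/\mathcal L^2}$ and $P(\chi)=\sum_{p\le y}\chi(p)p^{-1/2}$. By the \emph{random model} we mean that the $\chi(p)$ with $p\nmid q$ are replaced by independent variables uniform on the unit circle.

\begin{lemma}\label{lem:size}
We have $|\Mc(\chi)|\le\mathcal L^2e^{-\Re P(\chi)}$ for all but $o(\varphi(q))$ characters.
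\end{lemma}

\begin{proof}
Let $\mathcal E=\sum_{k\le200\mathcal L}P^k/k!$. Since $\E|P|^2\le\mathcal L$, almost all $\chi$ have $|P|\le\mathcal L$, and then $|\mathcal E|\ge\frac12e^{\Re P}$. It is therefore enough to show that $\E|\Mc\mathcal E|^2\ll\mathcal L^2$. The polynomial $\Mc\mathcal E$ has length less than $q$, so we may compute in the random model.

There $\|\Mc\|_4\ll\log q$, and $\|P^k/k!\|_4\le(2k\mathcal L)^{k/2}/k!\le e^{-k}$ for $k>200\mathcal L$. Hence $\|\Mc(e^P-\mathcal E)\|_2\ll1$. With $s=(1+i\xi)/\log q$, \eqref{eq:F} gives $\Mc=\int f(\xi)\prod_{p\le q}(1-\chi(p)p^{-1/2-s})\,d\xi$. The mean square of $e^P$ times this product is at most
\[
\prod_{p\le y}\left(1+\frac{|1-p^{-s}|^2}p+O(p^{-2})\right)\prod_{y<p\le q}\left(1+\frac1p\right)\ll(1+|\xi|)^{O(1)}\mathcal L^2,
\]
by \eqref{eq:mertens}. Minkowski's inequality now gives $\|\Mc e^P\|_2\ll\mathcal L$.
\end{proof}

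\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:large}]
We use $\Pi$ as a complex weight, an idea taken from the weighted central limit theorems of \cite{BELP,BFM}. Put $V=-1$ in the case of Theorem \ref{thm:main}. If the assertion fails, there is a sequence of moduli $q\to\infty$ and of twists along which the proportion in question tends to $0$.

Let $U\in\R^3$ have coordinates $U_j=(\mathcal L/2)^{-1/2}\Re P(\chi\omega_j)$. Each fixed moment of $U$ agrees with that of the random model once $q$ is large. In that model $U$ is a sum of independent centred vectors of uniformly small size, with covariance
\[
\frac1{\mathcal L}\Re\sum_{p\le y}\frac{\omega_i\ov\omega_j(p)}p.
\]
Passing to a subsequence, we may assume that this matrix tends to a limit $\Sigma$. Then $U$ converges, in moments and in law, to a centred and possibly degenerate Gaussian measure $\mathcal N$, whose support is the image of $\Sigma$. The sums of $1/p$ over $p\mid q$ and over $y<p\le q$ are $o(\mathcal L)$. Thus $\Sigma_{jj}=1$, and $\Sigma_{ij}\ge-1/3$ under \eqref{eq:hyp}.

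The open set $\Omega=\{u:\min_ju_j>\sqrt2V+\frac14\}$ meets the support of $\mathcal N$. Indeed, for $V=-1$ it contains $0$, and under \eqref{eq:hyp} it contains all large multiples of $\Sigma(1,1,1)^t$. Choose a continuous $\phi:\R^3\to[0,1]$ supported in $\Omega$ with $\sigma:=\int\phi\,d\mathcal N>0$.

For a fixed polynomial $Q$, the function $Q(U)$ satisfies the hypothesis of Corollary \ref{cor:first} with coefficients of total size $q^{o(1)}$. Hence $\E(\Pi Q(U))\to\int Q\,d\mathcal N$. By Proposition \ref{prop:fourth} and H\"older's inequality,
\[
\limsup\E\left|\Pi\cdot(\phi-Q)(U)\right|\ll\|\phi-Q\|_{L^4(\mathcal N)}.
\]
Polynomials are dense in $L^4(\mathcal N)$, so $\E(\Pi\phi(U))\to\sigma$.

The characters with $\min_j|Z(\chi\omega_j)|<c_0$ contribute $O(c_0)$ to this average. Fix $c_0>0$ so that they contribute at most $\sigma/2$. By H\"older's inequality again, $\gg\sigma^4\varphi(q)$ characters satisfy both $U\in\Omega$ and $\min_j|Z(\chi\omega_j)|\ge c_0$. By Lemma \ref{lem:size}, all but $o(\varphi(q))$ of them satisfy
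\[
\left|L\left(\chi\omega_j,\half\right)\right|\ge c_0\mathcal L^{-2}e^{\Re P(\chi\omega_j)}\ge e^{V\sqrt{\mathcal L}}\qquad(j=1,2,3).
\]
This is a contradiction.
\end{proof}

\begin{remark}
Let $q\not\equiv2\pmod4$, and let $\sigma\gg1/\log\log q$ be the proportion of primitive characters. Their indicator function is a signed sum of at most $\tau(q)$ indicators of subgroups, so its coefficients have total size at most $\tau(q)$. Corollary \ref{cor:first} and H\"older's inequality give $\gg\sigma^4\varphi(q)$ \emph{primitive} characters with $\prod_jL(\chi\omega_j,\frac12)\ne0$.
\end{remark}

\subsection{Sketch of the proof of Theorem \ref{thm:cubic}}
Cut the three $L$-functions into smooth sums of lengths $M_1\ge M_2\ge M_3$. Orthogonality suffices while $M_1M_2M_3$ is somewhat below $q^2$. In the remaining range, Poisson summation in the two longest variables leads to
\[
\sum_{|h|\le H}\ \sum_{|x|\asymp X}\ \sum_{y\asymp Y}K_{ah}(x,y),\qquad H\approx\frac q{M_1},\quad X\approx\frac q{M_2},\quad Y=M_3,
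\]
where $K_b$ is a twisted Kloosterman sum which is homogeneous in $(x,y)$.

We write each point of the box in many ways as $\gamma v$, with $\gamma$ an integer matrix, and apply Cauchy--Schwarz to $v$ on the projective line modulo $q$. For a thin box we take $\gamma$ unipotent. This is a dual form of the completion argument used for $d_3$ since \cite{FI}. Otherwise $\gamma$ runs over reduced bases of the sublattices of prime index $\ell\asymp L$. This is an elementary counterpart of the amplification of Fouvry, Kowalski and Michel \cite{FKM}; see also \cite[\S1.2]{MV} for the link between lattices and the Burgess bound. As in \cite{Sh}, the sum over $h$ stays inside the square.

The loss in \cite{Z1} comes from the lack of a lower bound for Hecke eigenvalues of level $q$. We need no such bound, because our Hecke relation \eqref{eq:hecke} compares two different scales and can be iterated. For prime powers the correlation sums may have very degenerate critical points, and we gain by averaging them over $h$.

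\section{Background on exponential sums and divisor sums}

\subsection{Kloosterman sheaves}\label{sec:sheaves}
Let $\psi$ be a multiplicative and $\ee$ a non-trivial additive character modulo a prime $p$, and let $p\nmid b$. The function
\[
z\mapsto p^{-1/2}\sumstar_{u\ (\mathrm{mod}\ p)}\psi(u)\ee(b\ov u+zu)
\]
is bounded by $2$. For $z\ne0$ it is, up to a constant of modulus one, the trace function of a geometrically irreducible sheaf $\mathcal K_b$ of rank two and weight zero. This sheaf is lisse on $\mathbf G_m$, is tamely and non-trivially ramified at $0$, and has Swan conductor $1$ at $\infty$ \cite[Theorems 4.1.1 and 7.4.1]{Ka}.

We use Deligne's theorem \cite{De} in the following standard form (see \cite{Lect}). Consider two geometrically irreducible sheaves of weight zero and bounded conductor, lisse on an open subset of $\mathbf P^1$. If they are not geometrically isomorphic, their trace functions satisfy $\sum_zt_1(z)\ov{t_2(z)}\ll\sqrt p$, the sum being over the $\mathbf F_p$-points of that subset.

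\subsection{Stationary phase}
Let $n\ge2$ and let $\ee$ be a primitive additive character modulo $p^n$. Put
\begin{equation}\label{eq:m}
m=\lceil n/2\rceil\quad(p\text{ odd}),\qquad m=\lfloor n/2\rfloor\quad(p=2).
\end{equation}
For each multiplicative character $\psi$ modulo $p^n$ there is an integer $w_\psi$ such that, whenever $p^{n-m}\mid x$, the value $\psi(1+x)$ equals $\ee(w_\psi(x-x^2/2))$ if $p$ is odd and $\ee(w_\psi x)$ if $p=2$. The next lemma is a version of \cite[Lemmas 12.2 and 12.3]{IK} in several variables.

\begin{lemma}\label{lem:phase}
Let $f_1,\dots,f_r\in\Z[x_1,\dots,x_d]$, let $f_0\in\Z[x_1,\dots,x_d,(f_1\cdots f_r)^{-1}]$, and let $\psi_1,\dots,\psi_r$ be characters modulo $p^n$. Consider only points at which $f_1\cdots f_r$ is a unit. Let $N_2$ be the number of zeros modulo $p^m$ of
\[
\mathcal G=\nabla f_0+\sum_{i=1}^rw_{\psi_i}\frac{\nabla f_i}{f_i},
\]
and let $N_1$ be the number of these at which the Jacobian of $\mathcal G$ is invertible modulo $p$. Then
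\[
\sum_{x\ (\mathrm{mod}\ p^n)}\ee(f_0(x))\prod_{i=1}^r\psi_i(f_i(x))\ll_dp^{dn/2}\left(N_1+p^{n/2-m}N_2\right).
\]
\end{lemma}

\begin{proof}
Put $k=\lfloor n/2\rfloor$. Averaging over the shifts $x\mapsto x+p^{n-k}y$ restricts the sum to $\mathcal G(x)\equiv0\pmod{p^k}$. This proves the claim if $n$ is even or $p=2$.

Let $n=2k+1$ with $p$ odd. On a surviving class $x=x_0+p^ky$, the summand is a constant of modulus one times
\[
\ee\left(p^{2k}\left(p^{-k}\mathcal G(x_0)\cdot y+\half y^tJy\right)\right),
\]
where $J$ is the Jacobian at $x_0$, a symmetric matrix. Let $s$ be its corank modulo $p$. The sum over the class vanishes unless $p^{-k}\mathcal G(x_0)$ lies in the image of $J$ modulo $p$. In that case it has modulus $p^{dn/2+s/2}$, and the class contains exactly $p^s$ zeros of $\mathcal G$ modulo $p^{k+1}$. Each zero thus accounts for $p^{dn/2-s/2}$.
\end{proof}

\subsection{Counting solutions of congruences}
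Let $|\cdot|$ denote the $p$-adic absolute value in this subsection. If $Q\in\Z_p[t]$ has degree at most $k$ and $b$ is one of its coefficients, then
\begin{equation}\label{eq:roots}
\#\{t\ (\mathrm{mod}\ p^m):Q(t)\equiv0\}\le k\,p^{m(1-1/k)}(b,p^m)^{1/k}.
\end{equation}
Indeed, for $t\in\Z_p$ we have $|Q(t)|=\|Q\|\prod|t-r_i|$, where $\|Q\|$ is the largest absolute value of a coefficient and the $r_i$ are the roots in the closed unit disc. If $|b|>p^{-m}$, every solution therefore lies within $(p^{-m}/|b|)^{1/k}$ of some $r_i$. Otherwise \eqref{eq:roots} is trivial.

\begin{lemma}\label{lem:fibres}
Let $R=\sum_{i=-2}^6r_it^i$ with $r_i\in\Z_p$, and suppose that $\Delta\ne0$ is one of the $r_i$ with $i\ne0$. Let $\rho(b)$ be the number of units $t$ modulo $p^m$ with $R(t)\equiv b$. Then there are integers $b_1,\dots,b_8$ such that, for all $b$,
\[
\rho(b)\ll(\Delta,p^m)^{1/8}\max_i\,(b-b_i,p^m)^{7/8},
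\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $p^s$ be the largest power of $p$ dividing $R-r_0$. If $s\ge m$, take $b_1\equiv r_0$. Otherwise, replacing $R$ by $p^{-s}(R-r_0)$ and $m$ by $m-s$ reduces the problem to showing that $\rho(b)\ll\max_i(b-b_i,p^m)^{7/8}$ when $s=0$.

The function $R$ has at most eight critical points in $\ov{\mathbf Q}_p^\times$. For each critical value choose a nearest element $b_i$ of $\Z_p$; only its class modulo $p^m$ matters. Complete the list arbitrarily. Suppose $\rho(b)>0$. Among the $t_0\in\Z_p^\times$ with $R(t_0)\equiv b\pmod{p^m}$, choose one with $|R'(t_0)|$ minimal, and write $R(t_0+x)=\sum_ic_ix^i$ with $c_i\in\Z_p$. Since $R$ is at most eight-to-one, the change of variables formula gives $\rho(b)|c_1|\le8$. With \eqref{eq:roots}, applied to $t^2(R-b)$, we get
\begin{equation}\label{eq:rho}
\rho(b)\ll\min\left(|c_1|^{-1},p^{7m/8}\right).
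\end{equation}
We may thus assume that $|c_1|$ is below a small absolute constant.

The polynomial $t^2(R(t)-R(t_0))$ is non-zero modulo $p$ and has degree at most $8$. So $c_i$ is a unit for some $2\le i\le8$. The Newton polygon of $\sum ic_ix^{i-1}$ now provides a critical point $t_1$ whose distance $\varrho$ from $t_0$ satisfies $\varrho\ll|c_1|^{1/7}$ and $|ic_i|\varrho^{i-1}\le|c_1|$ for all $i\ge2$. Separating $i\le8$ from $i\ge9$,
\[
|R(t_1)-R(t_0)|\le\max_{i\ge1}|c_i|\varrho^i\ll|c_1|\varrho+\varrho^9\ll|c_1|^{8/7}.
\]
Hence $(b-b_i,p^m)\gg\min(|c_1|^{-8/7},p^m)$ for some $i$, and \eqref{eq:rho} finishes the proof.
\end{proof}

\subsection{The quadratic divisor problem}
Let $S(h,0;c)$ be the Ramanujan sum, let $\gamma_0$ be Euler's constant, and put
\[
\Lambda_{k,c}(x)=\frac{(k,c)}{kc}\left(\log\frac{x(k,c)^2}{kc^2}+2\gamma_0\right).
\]

\begin{theorem}[{\cite[Theorem 1]{DFI}}]\label{thm:DFI}
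Let $N,T\ge1$, and let $\Psi$ be smooth and compactly supported in $(0,N]^2$ with $x^iy^j\Psi^{(i,j)}(x,y)\ll_{i,j}T^{i+j}$. Uniformly in $k,k'\ge1$ and $h\ne0$,
\begin{multline*}
\sum_{km-k'm'=h}\tau(m)\tau(m')\Psi(km,k'm')\\
=\sum_{c\ge1}S(h,0;c)\int\Psi(x,x-h)\Lambda_{k,c}(x)\Lambda_{k',c}(x-h)\,dx+O\left(T^{5/4}N^{3/4+\eps}\right).
\end{multline*}
\end{theorem}

In \cite{DFI} it is assumed that $(k,k')=1$. The general case follows on dividing the equation by $d=(k,k')$. Indeed, if $c_1=c/(c,d)$ then $\Lambda_{k,c}(dx)=d^{-1}\Lambda_{k/d,c_1}(x)$, and the sum of $S(h,0;c)$ over all $c$ with a given $c_1$ is $d\,S(h/d,0;c_1)$ if $d\mid h$ and $0$ otherwise.

\section{Correlations of twisted Kloosterman sums}

Let $\psi,\eta$ be characters modulo $q$. For $b\in\Z$ and $(x,y)\in\Z^2$ define
\[
K_b(x,y):=\frac{\eta(y)}{\sqrt q}\sumstar_{u\ (\mathrm{mod}\ q)}\psi(u)\,e\left(\frac{b\ov u+x\ov yu}q\right),
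\]
with $K_b(x,y)=0$ if $(y,q)>1$. Let $(a,q)=1$, let $1\le H<q/2$, let $|c_h|\le1$, and put
\begin{equation}\label{eq:G}
G:=\sum_{0<|h|\le H}c_hK_{ah},\qquad H_*:=H+q_0^{7/16}.
\end{equation}
Then $G(\lambda v)=\eta(\lambda)G(v)$ for all $\lambda\in\Z$ and $v\in\Z^2$. We use the inner product
\[
\langle G_1,G_2\rangle=\frac1{\varphi(q)}\sum_{v\in(\Z/q\Z)^2}G_1(v)\ov{G_2(v)}.
\]
All matrices below have integer entries and determinant coprime to $q$, and act on column vectors. A matrix is \emph{monomial} if it is diagonal or anti-diagonal. We write $\mathfrak d(g)$ for the product of $(n,q)$ over the non-zero entries $n$ of $g$. Such factors are harmless on average, since
\begin{equation}\label{eq:gcd}
\sum_{0<|n|\le N}(n,q)\le2N\tau(q).
\end{equation}

\begin{proposition}\label{prop:corr}
The function $G$ has the following properties.
\begin{enumerate}
\item $G(v)\ll q^{1/4+\eps}H$ for all $v$.
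\item $|\langle G,G\circ g\rangle|\le2qH$ for all $g$.
\item $\langle G,G\circ g\rangle\ll q^{1/2+\eps}\mathfrak d(g)HH_*$ if $g$ is not monomial.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Chinese remainder theorem, $K_b$ is a product of sums of the same shape modulo the $p^n\|q$, each formed with some primitive additive character $\ee$. We keep the notation $K_b,\psi,\eta$ for the local factors. An absolute constant lost at each prime costs $q^\eps$ in total. For $n\ge2$ we put $w=w_\psi$, $w'=w_\eta$ and take $m$ from \eqref{eq:m}.

(1) For $n=1$ the local factor is at most $2(b,p)^{1/2}$. For $n\ge2$ apply Lemma \ref{lem:phase}. In terms of $t=\ov u$, the critical points solve $bt^2-wt-x\ov y\equiv0$. So $N_1\le2$, and $N_2\le2p^{m/2}(b,p^m)^{1/2}$ by \eqref{eq:roots}. Globally $K_b\ll q^{1/4+\eps}(b,q)^{1/2}$, and we sum over $h$ by \eqref{eq:gcd}.

(2) By Parseval's identity, used twice,
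\[
\langle G,G\rangle=\sum_{z\ (\mathrm{mod}\ q)}|G(z,1)|^2=\sumstar_{u\ (\mathrm{mod}\ q)}\Big|\sum_hc_he\Big(\frac{ah\ov u}q\Big)\Big|^2\le2qH.
\]
Composition with $g$ is unitary, so Cauchy--Schwarz gives the claim.

(3) Write $g=\left(\begin{smallmatrix}\alpha&\beta\\ \kappa&\nu\end{smallmatrix}\right)$, $D=\det g$, $b=ah$ and $b'=ah'$. We must estimate
\[
C(b,b'):=\langle K_b,K_{b'}\circ g\rangle=\sum_{z\ (\mathrm{mod}\ q)}K_b(z,1)\ov{K_{b'}(\alpha z+\beta,\kappa z+\nu)},
\]
which is a product of local sums $C_{p^n}$. As $g$ is not monomial, one of its columns has no zero entry. So one of $\alpha\kappa^3b^4$ and $\beta\nu^3$ is non-zero; call it $\Delta$. With $\mathfrak D=\mathfrak d(g)(h,q)$ we have $(\Delta,q)\mid\mathfrak D^4$.

\emph{The case $n=1$.} Always $|C_p|\le p$, as in (2). We claim that $C_p\ll\sqrt p$ if $p\nmid\mathfrak D$. In that case $p\nmid b$, and $g$ is not diagonal modulo $p$.

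Suppose $p\nmid b'$. Apart from $O(1)$ bounded terms, $C_p$ is the correlation of $\mathcal K_b$ with $\mathcal L_{\eta(\kappa z+\nu)}\otimes g^*\mathcal K_{b'}$, where $\mathcal L_{\eta(\kappa z+\nu)}$ is a Kummer sheaf. The only wild point of the second sheaf is $g^{-1}\infty$. A geometric isomorphism would therefore force $\kappa\equiv0$. The Kummer factor would then be constant, and comparing the finite singularities would give $\beta\equiv0$. So there is no such isomorphism, and the claim follows from \S\ref{sec:sheaves}.

Suppose $p\mid b'$. If $\psi$ is non-trivial, $K_{b'}(x,y)$ is a unimodular multiple of $\ov\psi(x)\,\psi\eta(y)$. The second sheaf then has rank one, and \S\ref{sec:sheaves} applies again. If $\psi$ is trivial, the second factor in $C_p$ is $O(\sqrt p)$ for at most one $z$ and $O(p^{-1/2})$ for all others. The claim is then immediate.

\emph{The case $n\ge2$.} Put $A=\kappa z+\nu$. Opening both sums,
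\[
C_{p^n}=p^{-n}\sum_{u,z,u'}\psi(u)\ov\psi(u')\ov\eta(A)\,\ee\left(\frac bu+zu-\frac{b'}{u'}-\frac{(\alpha z+\beta)u'}A\right),
\]
where $u,u',A$ are units. The vector $\mathcal G$ of Lemma \ref{lem:phase} has components
\[
\frac wu-\frac b{u^2}+z,\qquad u-\frac{w'\kappa}A-\frac{Du'}{A^2},\qquad-\frac w{u'}+\frac{b'}{u'^2}-\frac{\alpha z+\beta}A.
\]
Put $t=1/u$. The first two components vanish exactly when
\[
z=bt^2-wt,\qquad u'=\frac{AB}D,\qquad\text{where }B=\frac At-w'\kappa.
\]
Along this curve the third component equals $(b'-R(t))/u'^2$, where
\[
R(t)=\frac{wAB}D+\frac{(\alpha z+\beta)AB^2}{D^2}.
\]
This is a Laurent polynomial in $t$ with exponents between $-2$ and $6$, and it does not depend on $b'$. Its coefficients of $t^6$ and $t^{-2}$ are $\alpha\kappa^3b^4/D^2$ and $\beta\nu^3/D^2$.

The Jacobian of the first two components with respect to $(z,u')$ is triangular with unit diagonal entries. Hence the full Jacobian is invertible at a zero exactly when $R'(t)$ is a unit. By Hensel's lemma $N_1\le8$. If $\rho(p^m;b')$ counts the units $t$ modulo $p^m$ with $R(t)\equiv b'$, we obtain
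\[
C_{p^n}\ll p^{n/2}\left(1+p^{n/2-m}\rho(p^m;b')\right).
\]
When $n=2$, the bracket is at most $9$ if $p\nmid\mathfrak D$, and at most $p$ in any case.

\emph{The average over $h'$.} Write $\mathfrak D=\mathfrak D_0\mathfrak D_1$, where $\mathfrak D_0$ is composed of primes dividing $q_0$ and $(\mathfrak D_1,q_0)=1$. For a unitary divisor $d=\prod p^n$ of $q_0$, put $d^+=\prod p^m$, so that $d^+\gg\sqrt d$. Extend $\rho$ multiplicatively. The local bounds give
\[
C(b,b')\ll q^{1/2+\eps}\mathfrak D_1\sum_{d\|q_0}\frac{\sqrt d}{d^+}\rho(d^+;b').
\]
By Lemma \ref{lem:fibres} and the Chinese remainder theorem, there are $O(q^\eps)$ integers $b_i$, independent of $b'$, such that $\rho(d^+;b')\ll q^\eps\mathfrak D_0^{1/2}\sum_i(b'-b_i,d^+)^{7/8}$. Moreover
\[
\sum_{|h'|\le H}(ah'-b_i,d^+)^{7/8}\ll\sum_{r\mid d^+}r^{7/8}\left(\frac Hr+1\right)\ll q^\eps\left(H+(d^+)^{7/8}\right).
\]
Since $\sqrt d\,(d^+)^{-1/8}\ll d^{7/16}$, it follows that
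\[
\sum_{|h'|\le H}|C(ah,ah')|\ll q^{1/2+\eps}\mathfrak d(g)(h,q)H_*.
\]
Summing over $h$ with \eqref{eq:gcd} proves (3).
\end{proof}

\section{Trilinear forms involving Kloosterman sums}

\begin{theorem}\label{thm:tri}
Let $G$ be as in \eqref{eq:G} and let $1\le X,Y\le q^2$. Let $\Phi(s_1,s_2)$ be smooth and supported where $\frac12\le|s_1|,|s_2|\le2$, with all partial derivatives of order at most $4$ bounded by $O(1)$. Then
\[
\sum_{x,y\in\Z}G(x,y)\Phi\left(\frac xX,\frac yY\right)\ll\mathcal B:=q^\eps\left(1+\frac{XY}q\right)^{1/2}(qHXY\,\Theta)^{1/2}
\]
in each of the following cases:
\begin{enumerate}
\item[(A)] $Y\ge X$ and $\Theta=X/Y+H_*q^{-1/2}$;
\item[(B)] $\max(X/Y,Y/X,q^{1/100})\le L\le q$ and $\Theta=1/L+LH_*q^{-1/2}$.
\end{enumerate}
\end{theorem}

\subsection{Cauchy--Schwarz on the projective line}
A vector of $\Z^2$ is \emph{primitive} if its coordinates are coprime.

\begin{lemma}\label{lem:CS}
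Let $\Gamma$ be a finite set of matrices, and let $V_1,V_2>0$ with $V_1V_2\gg1$. For $\gamma\in\Gamma$ let $\Psi_\gamma$ be supported in $[-1,1]^2$, with partial derivatives of order at most $4$ uniformly bounded. Then
\[
\Big|\sum_{\gamma\in\Gamma}\sum_{v\text{ prim.}}G(\gamma v)\Psi_\gamma\Big(\frac{v_1}{V_1},\frac{v_2}{V_2}\Big)\Big|^2\ll V_1V_2\Big(1+\frac{V_1V_2}q\Big)\sum_{\gamma,\gamma'\in\Gamma}\left|\langle G,G\circ\gamma'\gamma^\iota\rangle\right|,
\]
where $\gamma^\iota=(\det\gamma)\gamma^{-1}$.
\end{lemma}

\begin{proof}
We have $\widehat\Psi_\gamma(\xi)\ll(1+|\xi|)^{-4}$. By Fourier inversion it suffices to bound $\sum_v|G_1(v)|$, where $v$ runs over the primitive vectors of the box $|v_i|\le V_i$ and $G_1=\sum_\gamma a_\gamma\,G\circ\gamma$ with $|a_\gamma|\le1$.

A sublattice of index $r$ contains $O(1+V_1V_2/r)$ of these vectors. Indeed, either they are collinear and there are at most two, or they span the plane and the number of lattice points in the box is $O(V_1V_2/r)$. Taking $r=1$, there are $O(V_1V_2)$ vectors in all. Those with the same image as $v$ in $\mathbf P^1(\Z/q\Z)$ lie in $\Z v+q\Z^2$, which has index $q$, and $|G_1(v)|$ depends only on this image. Therefore
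\[
\Big(\sum_v|G_1(v)|\Big)^2\ll V_1V_2\Big(1+\frac{V_1V_2}q\Big)\langle G_1,G_1\rangle.
\]
Expand the inner product. The substitution $v\mapsto\gamma^\iota v$ and homogeneity give $|\langle G\circ\gamma,G\circ\gamma'\rangle|=|\langle G,G\circ\gamma'\gamma^\iota\rangle|$.
\end{proof}

For real $t\ge1$ put $\Phi_t(x,y)=\Phi(tx/X,ty/Y)$ and
\[
S(t)=\sum_{v\text{ prim.}}G(v)\Phi_t(v).
\]
Since $\Phi$ vanishes on the axes, $S(t)=0$ for $t>2\min(X,Y)$. By homogeneity the sum in Theorem \ref{thm:tri} equals $\sum_{d\ge1}\eta(d)S(d)$. So it is enough to prove that
\begin{equation}\label{eq:goal}
tS(t)\ll\mathcal B\qquad(1\le t\le2\min(X,Y)).
\end{equation}

\subsection{Thin boxes}
In case (A), let $J=\lfloor Y/X\rfloor$ and $\gamma_j=\left(\begin{smallmatrix}1&0\\ j&1\end{smallmatrix}\right)$ for $1\le j\le J$. Each $\gamma_j$ permutes the primitive vectors, so $JS(t)=\sum_j\sum_vG(\gamma_jv)\Phi_t(\gamma_jv)$. Lemma \ref{lem:CS} applies with $V_1=2X/t$, $V_2=4Y/t$ and
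\[
\Psi_{\gamma_j}(s_1,s_2)=\Phi(2s_1,4s_2+2js_1X/Y).
\]
For $j\ne j'$ the matrix $\gamma_{j'}\gamma_j^\iota$ is not monomial, and $\mathfrak d(\gamma_{j'}\gamma_j^\iota)=(j'-j,q)$. Proposition \ref{prop:corr} and \eqref{eq:gcd} give
\[
J^2|S(t)|^2\ll q^\eps\frac{XY}{t^2}\Big(1+\frac{XY}q\Big)\left(JqH+J^2q^{1/2}HH_*\right),
\]
which is \eqref{eq:goal}.

\subsection{Sublattices of prime index}
We turn to case (B), and put $T=\sqrt{XY}/t$. The sum $S(t)$ has $O(T^2)$ terms. If $T^2<L$, Proposition \ref{prop:corr} (1) gives
\begin{equation}\label{eq:small}
tS(t)\ll(XYL)^{1/2}q^{1/4+\eps}H\ll\mathcal B.
\end{equation}

Suppose that $T^2\ge L$. Let $\mathcal P$ be the set of primes $\ell\in[L,2L]$ not dividing $q$, so that $|\mathcal P|\gg L/\log L$. Let $A$ be the real diagonal matrix with entries $(Y/X)^{1/2}$ and $(X/Y)^{1/2}$. Then $\det A=1$ and $\Phi_t(v)=\Phi(Av/T)$.

For each of the $\ell+1$ sublattices of index $\ell$ in $\Z^2$, fix a basis $b_1,b_2$ which is reduced for the Euclidean norm $|Av|$ and whose matrix $\gamma=(b_1\,|\,b_2)$ has determinant $\ell$. Thus
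\[
L^{-1/2}\le|Ab_1|\le|Ab_2|,\qquad|Ab_1|\,|Ab_2|\asymp L.
\]
Let $\Gamma_\ell$ be the set of these matrices, and put
\[
S_\ell(t)=\sum_{\gamma\in\Gamma_\ell}\sum_{v\text{ prim.}}G(\gamma v)\Phi_t(\gamma v).
\]
A primitive vector $v_0$ of $\Z^2$ lies in exactly one of the sublattices. In each of the other $\ell$, the least positive multiple of $v_0$ is $\ell v_0$. Hence
\begin{equation}\label{eq:hecke}
S_\ell(t)=S(t)+\ell\,\eta(\ell)S(\ell t).
\end{equation}
We claim that
\begin{equation}\label{eq:avg}
\frac t{|\mathcal P|}\sum_{\ell\in\mathcal P}S_\ell(t)\ll\mathcal B.
\end{equation}
Grant this, and let $S^\sharp(t)=\sup_{t'\ge t}t'|S(t')|$. By \eqref{eq:small}, \eqref{eq:hecke} and \eqref{eq:avg}, we have $S^\sharp(t)\le S^\sharp(Lt)+O(\mathcal B)$. Since $S^\sharp(t)=0$ for $t>2q^2$ and $L\ge q^{1/100}$, a bounded number of iterations gives \eqref{eq:goal}.

To prove \eqref{eq:avg}, split $\bigcup_{\ell\in\mathcal P}\Gamma_\ell$ into $O(\log q)$ classes $\Gamma$, on each of which $\lambda\le|Ab_1|<2\lambda$ for some $\lambda$. If $\gamma\in\Gamma$ and $\Phi_t(\gamma v)\ne0$ with $v\in\R^2$, then $|A\gamma v|\le3T$. Cramer's rule gives $v_1\ll T/\lambda$ and $v_2\ll T\lambda/L$. So Lemma \ref{lem:CS} applies with $V_1\asymp T/\lambda$, $V_2\asymp T\lambda/L$ and
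\[
\Psi_\gamma(s_1,s_2)=\Phi\left((s_1V_1Ab_1+s_2V_2Ab_2)/T\right).
\]
Here $V_1V_2\asymp T^2/L\ge1$.

Consider $g=\gamma'\gamma^\iota$, where $\gamma,\gamma'\in\Gamma$ have determinants $\ell,\ell'$. Each entry of $AgA^{-1}=(A\gamma')(A\gamma)^\iota$ is $O(|Ab_1'||Ab_2|+|Ab_2'||Ab_1|)=O(L)$. So the diagonal entries of $g$ are $O(L)$, and the other two are $O(LX/Y)$ and $O(LY/X)$. All four bounds are at least $1$. The determinant of $g$ determines $\ell,\ell'$ up to order.

If $g\not\equiv0\pmod{\ell'}$, then $\gamma'\Z^2=g\Z^2+\ell'\Z^2$. This determines $\gamma'$, and then $\gamma$. By \eqref{eq:gcd}, the sum of $\mathfrak d(g)$ over such pairs is $O(q^\eps L^4)$. The non-zero entries of a monomial $g$ divide $\ell\ell'$, so $O(L^2)$ of these pairs give a monomial matrix.

If $g\equiv0\pmod{\ell'}$, then $\ell=\ell'$ and $g=\ell g_0$ with $g_0\in\mathrm{SL}_2(\Z)$. Three entries of $g_0$ are $O(1)$ and the fourth is $O(L)$. Each $g_0$ arises from $O(L^2)$ pairs, since $g_0$ and $\gamma$ determine $\gamma'=g_0\gamma$. The sum of $\mathfrak d(g)=\mathfrak d(g_0)$ over such pairs is $O(q^\eps L^3)$, and $O(L^2)$ of them give a monomial matrix.

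Lemma \ref{lem:CS} and Proposition \ref{prop:corr} now yield
\[
\Big|\sum_{\ell\in\mathcal P}S_\ell(t)\Big|^2\ll q^\eps\frac{XY}{t^2L}\Big(1+\frac{XY}q\Big)\left(L^2qH+L^4q^{1/2}HH_*\right).
\]
This is \eqref{eq:avg}, and Theorem \ref{thm:tri} is proved.\qed

\section{Proof of Proposition \ref{prop:fourth}}\label{sec:fourth}

The bound for $\Pi$ follows from that for $Z$ by H\"older's inequality.

\subsection{Reduction to a Dirichlet polynomial}
Let $\chi\ne\chi_0$ be induced by the primitive character $\chi^*$ of conductor $q^*$ and parity $\mathfrak a\in\{0,1\}$. Then $L(\chi,\frac12-w)=\Gamma_\chi(w)L(\ov\chi,\frac12+w)$, where, for some $|\epsilon_\chi|=1$,
\[
\Gamma_\chi(w)=\epsilon_\chi\Big(\frac{q^*}\pi\Big)^w\frac{\Gamma(\frac14+\frac{\mathfrak a+w}2)}{\Gamma(\frac14+\frac{\mathfrak a-w}2)}\prod_{p\mid q}\frac{1-\chi^*(p)p^{w-1/2}}{1-\ov{\chi^*}(p)p^{-w-1/2}}.
\]
This is holomorphic for $\Re w\ge0$. On a fixed line $\Re w=C\ge1$ it is $O(q^{C+\eps}|w|^C)$. On $\Re w=1/\log q$ it is $O(1+|w|)$, since the factor at $p$ has modulus $1+O(\log p/\log q)$ there.

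Fix a smooth probability density $k_0$ supported in $[1,1+\theta/2]$, and put $k_1(w)=\int k_0(u)q^{uw}du$. By Cauchy's theorem,
\[
L\left(\chi,\half\right)^2=\frac1{2\pi i}\int_{(C)}\left(L\left(\chi,\half+w\right)^2k_1(w)+\Gamma_\chi(w)^2L\left(\ov\chi,\half+w\right)^2k_1(-w)\right)\frac{dw}w.
\]
For large $C$, the terms $n>q^{1+\theta}$ of both Dirichlet series are negligible. We may therefore insert the weight $V_0(\log n/\log q)$, where $V_0$ is real, smooth, supported in $[-1,1+2\theta]$ and equal to $1$ on $[0,1+\theta]$. We then move the contour to $w=(1+it)/\log q$, where $k_1(\pm w)\ll_A(1+|t|)^{-A}$. This gives
\[
|Z(\chi)|^2\ll_A1+\int_\R\frac{|D_t(\chi)|\,dt}{(1+|t|)^A},\qquad D_t(\chi)=\Mc(\chi)^2\sum_n\frac{\tau(n)\chi(n)}{\sqrt n}V\Big(\frac{\log n}{\log q}\Big),
\]
with $V(u)=V_0(u)e^{-(1+it)u}$. It now suffices to prove
\begin{equation}\label{eq:D}
\sum_{\chi\ne\chi_0}|D_t(\chi)|^2\ll\varphi(q).
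\end{equation}
Here and in the rest of this section, implied constants may depend polynomially on $t$.

Put $N=q^{1+4\theta}$ and write $D_t(\chi)=\sum_{n\le N}a_n\chi(n)n^{-1/2}$, with $a_n=0$ for $(n,q)>1$. Removing the primes dividing $q$ from $\zeta^2$ amounts to multiplying it by $\prod_{p\mid q}(1-p^{-s})^2=\sum_r\varpi(r)r^{-s}$. Hence
\[
a_n=\sum_{km=n}B_k(n)\tau(m),\qquad B_k(x)=\sum_{\ell r=k}\lambda(\ell)\varpi(r)V\Big(\frac{\log(x/\ell)}{\log q}\Big),
\]
where now $\Mc(\chi)^2=\sum_{(\ell,q)=1}\lambda(\ell)\chi(\ell)\ell^{-1/2}$ and $\lambda$ vanishes on the other integers. Only $O(q^{2\theta+\eps})$ of the $B_k$ are non-zero. They have $k\le q^3$ and $B_k\ll q^\eps$.

By \eqref{eq:F} and Fourier inversion for $V$,
\begin{equation}\label{eq:B}
B_k(x)=\int_{\R^3}\beta_\xi(k)\,x^{i\xi_0/\log q}\,\Xi(\xi)\,d\xi,\qquad\xi=(\xi_0,\xi_1,\xi_2),
\end{equation}
where $\Xi$ decays rapidly and $\beta_\xi$ is multiplicative, with $\sum_j\beta_\xi(p^j)T^j=(1-u_pT)(1-v_pT)$. Here $u_p=v_p=1$ for $p\mid q$. For $p\nmid q$ we have $u_p=p^{-s_1}$ and $v_p=p^{-s_2}$, with $s_j=(1+i\xi_0+i\xi_j)/\log q$. In both cases $u_p,v_p=1+O(\epsilon_p)$, where $\epsilon_p=\min(1,(1+|\xi|)\log p/\log q)$.

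In particular $(\beta_\xi*\tau)(p)\ll\epsilon_p$ and $(\beta_\xi*\tau)(p^j)\ll j$. By \eqref{eq:mertens}, $\sum_{n\le N}|(\beta_\xi*\tau)(n)|^2/n\ll(1+|\xi|)^{O(1)}$. Minkowski's inequality then gives
\begin{equation}\label{eq:diag}
\sum_n\frac{|a_n|^2}n\ll1.
\end{equation}

\subsection{The off-diagonal terms}
Let $0\le U\le1$ be smooth, supported in $[q/2,2N]$ and equal to $1$ on $[q,N]$, with $x^jU^{(j)}(x)\ll_j1$. The part of $D_t$ weighted by $1-U(n)$ has length at most $q$, so it satisfies \eqref{eq:D} by orthogonality and \eqref{eq:diag}. For the remaining part $D(\chi)$ we have
\[
\E|D|^2=\sum_{q\mid h}\mathcal R(h),\qquad\mathcal R(h)=\sum_{n-n'=h}\frac{a_n\ov{a_{n'}}U(n)U(n')}{\sqrt{nn'}},
\]
and $\mathcal R(0)\ll1$. Put
\[
g_c(x)=\frac{U(x)}{\sqrt x}\sum_kB_k(x)\Lambda_{k,c}(x).
\]
For $0<|h|\le2N$, Theorem \ref{thm:DFI} gives
\[
\mathcal R(h)=\sum_{c\le q}S(h,0;c)\int g_c(x)\ov{g_c(x-h)}\,dx+O\left(q^{4\theta-1+\eps}N^{3/4}\right).
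\]
The terms $c>q$ have been absorbed in the error, using $|S(h,0;c)|\le(h,c)$ and $\Lambda_{k,c}\ll c^{-1}\log(qc)$. There are $O(q^{4\theta})$ relevant multiples $h$ of $q$, so the total error is $O(q^{11\theta-1/4+\eps})=O(1)$.

The main term is non-negative at $h=0$, so we may add it. Poisson summation over the multiples of $q$ then gives
\begin{equation}\label{eq:farey}
\E|D|^2\le\frac1q\sum_{c\le q}\ \sumstar_{b\ (\mathrm{mod}\ c)}\ \sum_{j\in\Z}\left|\widehat g_c\Big(\frac jq-\frac bc\Big)\right|^2+O(1).
\end{equation}
By \eqref{eq:B} and Cauchy's formula on the circle $|z|=1/(2\log q)$,
\begin{equation}\label{eq:gc}
g_c(x)=\int_{\R^3}\frac1{2\pi i}\oint U(x)x^{-\frac12+z+i\xi_0/\log q}\,e^{2\gamma_0z}E_c(z)\frac{dz}{z^2}\,\Xi(\xi)\,d\xi,
\end{equation}
where $E_c(z)=\sum_k\beta_\xi(k)k^{-1-z}((k,c)/c)^{1+2z}$. This series converges absolutely. If $p^j\|c$, its Euler factor at $p$ is
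\begin{equation}\label{eq:euler}
\begin{cases}
(1-u_pp^{-1-z})(1-v_pp^{-1-z})&(j=0),\\
p^{-1-2z}\left(1-(u_p+v_p)p^z+u_pv_p/p\right)&(j=1),\\
p^{-j(1+2z)}(1-u_pp^z)(1-v_pp^z)&(j\ge2).
\end{cases}
\end{equation}

\subsection{The non-zero frequencies}
We have $1/\zeta(1+s)\ll|s|$ for $\Re s\ge0$. Hence
\[
E_1(z)=\frac{\prod_{p\mid q}(1+O(\epsilon_p/p))}{\zeta(1+z+s_1)\zeta(1+z+s_2)}\ll\frac{(1+|\xi|)^{O(1)}}{(\log q)^2}.
\]
By \eqref{eq:euler}, \eqref{eq:mertens} and $|c^{-2z}|\ll1$,
\begin{equation}\label{eq:Ec}
\sum_{c\le q}c|E_c(z)|^2\ll|E_1(z)|^2\prod_{p\le q}\Big(1+\frac{1+O(\epsilon_p)}p+O(p^{-2})\Big)\ll\frac{(1+|\xi|)^{O(1)}}{(\log q)^3}.
\end{equation}
A dyadic partition and integration by parts show that the Fourier transform of $U(x)x^{-1/2+z+i\xi_0/\log q}$ at $y\ne0$ is $\ll(1+|\xi|)^2|y|^{-1/2}(1+q|y|)^{-1}$. The frequencies $y=j/q-b/c$ are multiples of $(q,c)/(qc)$, and each occurs for at most $(q,c)$ pairs $(b,j)$. Therefore
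\[
\sum_{b,j:\ y\ne0}\frac1{|y|(1+q|y|)^2}\ll qc\log q.
\]
Since $\oint|dz/z^2|\ll\log q$, Minkowski's inequality with \eqref{eq:gc} and \eqref{eq:Ec} shows that the non-zero frequencies contribute
\[
\ll\frac1q\cdot(\log q)^2\cdot q\log q\cdot(\log q)^{-3}=1
\]
to \eqref{eq:farey}.

\subsection{The zero frequency}
The frequency $0$ occurs only for $c\mid q$, and then $\varphi(c)$ times. Let $p\mid q$, so that $u_p=v_p=1$. The third line of \eqref{eq:euler} vanishes to order two at $z=0$. The second line equals $-1/(p-1)$ times the first, plus $(1-p^{-z})^2/(p-1)$. Only the value and first derivative of $E_c$ at $0$ matter in \eqref{eq:gc}, so $g_c=\mu(c)g_1/\varphi(c)$ for $c\mid q$. The zero frequency thus contributes
\[
\frac1q\sum_{c\mid q}\frac{\mu(c)^2}{\varphi(c)}|\widehat g_1(0)|^2=\frac{|\widehat g_1(0)|^2}{\varphi(q)}.
\]
Dirichlet's formula $\sum_{m\le x}\tau(m)=\int_0^x(\log u+2\gamma_0)\,du+O(\sqrt x)$ and partial summation give $D(\chi_0)=\widehat g_1(0)+O(q^{2\theta+\eps})$. Also $D(\chi_0)\ll N^{1/2}$ by \eqref{eq:diag}. So the last display equals $|D(\chi_0)|^2/\varphi(q)+O(1)$, which is the contribution of the principal character to the left side of \eqref{eq:farey}. This proves \eqref{eq:D}, and hence Proposition \ref{prop:fourth}.\qed

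\section{Proof of Theorem \ref{thm:cubic}}

Define $\delta$ by $q^{-\delta}=\max(q^{-1/16},q_0^{7/64}q^{-1/8})$. Then
\begin{equation}\label{eq:delta}
\frac1{64}\le\delta\le\frac1{16},\qquad q_0^{7/16}q^{-1/2}\le q^{-4\delta}.
\end{equation}

\subsection{Dyadic decomposition}
Fix a smooth $W_0$ supported in $[\frac12,2]$ such that $\sum_MW_0(x/M)=1$ for $x\ge1$, where $M$ runs over $1,2,4,\dots$. Put $W(x)=x^{-1/2}W_0(x)$ and
\[
\mathcal S(\chi,M)=\frac1{\sqrt M}\sum_m\chi(m)W\Big(\frac mM\Big),\qquad
\mathcal S^*(\chi,M)=\frac{\sqrt M}q\sum_{h\ne0}\widehat W\Big(\frac{hM}q\Big)\sum_{u\ (\mathrm{mod}\ q)}\chi(u)e\Big(\frac{hu}q\Big).
\]
For non-principal $\chi$ we have $L(\chi,\frac12)=\sum_M\mathcal S(\chi,M)$, and $\mathcal S=\mathcal S^*$ by Poisson summation. In particular the terms $M>q^{1+\eps}$ are negligible.

The Gauss sum in $\mathcal S^*$ has the same modulus for all $h$ with a given value of $(h,q)$. By Parseval's identity this modulus is at most $(q(h,q))^{1/2}$. Hence, for every $\chi$,
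\begin{equation}\label{eq:trivial}
\mathcal S(\chi,M)\ll M^{1/2},\qquad\mathcal S^*(\chi,M)\ll q^\eps(q/M)^{1/2}.
\end{equation}
Up to a negligible error, $\mathscr T(a;q)$ is a sum over $O(\log^3q)$ triples $M_1,M_2,M_3\le q^{1+\eps}$ of
\begin{equation}\label{eq:piece}
\frac1{\varphi(q)}\sum_{\chi\ne\ov\omega_1,\ov\omega_2,\ov\omega_3}\ov\chi(a)\prod_{j=1}^3\mathcal S(\chi\omega_j,M_j).
\end{equation}

\subsection{The main term}
Suppose $M_1M_2M_3\le q^{2-2\delta}$. By \eqref{eq:trivial}, restoring the omitted characters costs $O(q^{-\delta+\eps})$. Orthogonality then imposes $m_1m_2m_3\equiv a\pmod q$. Every triple which meets the solutions of $m_1m_2m_3=a$ has $M_1M_2M_3\le8q$, and so belongs to this range. These solutions therefore contribute exactly $d_\omega(a)/\sqrt a$. The others contribute
\[
\ll q^\eps\sum_{1\le k\le8q^{1-2\delta}}(a+kq)^{-1/2}\ll q^{-\delta+\eps}.
\]

\subsection{The error term}
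Suppose $M_1M_2M_3>q^{2-2\delta}$. By symmetry we may assume $M_1\ge M_2\ge M_3$. In \eqref{eq:piece} replace the first two factors by $\mathcal S^*$, and then restore the omitted characters. By \eqref{eq:trivial} this costs
\[
\ll q^\eps\Big(\frac{M_3}{M_1M_2}\Big)^{1/2}\le q^\eps M_1^{-1/2}\ll q^{-\delta}.
\]
Let $u_1,u_2$ be the variables in the two Gauss sums, and let $y$ be the variable of the third factor. Orthogonality imposes $u_1u_2y\equiv a$, which we solve by $u_1=a\ov u$, $u_2=u\ov y$. With $\psi=\omega_2\ov\omega_1$ and $\eta=\omega_3\ov\omega_2$, we arrive at
\[
\omega_1(a)\Big(\frac{M_1M_2}{q^3M_3}\Big)^{1/2}\sum_{h\ne0}\sum_{x\ne0}\sum_y\widehat W\Big(\frac{hM_1}q\Big)\widehat W\Big(\frac{xM_2}q\Big)W\Big(\frac y{M_3}\Big)K_{ah}(x,y).
\]
Insert the partition $\sum_XW_0(|x|/X)=1$ and put $Y=M_3$. With negligible error we may restrict to
\[
|h|\le H:=\frac{q^{1+\eps}}{M_1},\qquad1\le X\le\frac{q^{1+\eps}}{M_2}.
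\]
For each $X$ we obtain a sum of the type in Theorem \ref{thm:tri}, with $c_h$ a constant multiple of $\widehat W(hM_1/q)$ and
\[
\Phi(s_1,s_2)=\widehat W(s_1XM_2/q)\,W_0(|s_1|)\,W(s_2).
\]
The derivatives of $\Phi$ are bounded because $\widehat W$ is a Schwartz function. The factor in front of the sum is $O(q^\eps(qHXY)^{-1/2})$, and $XY\le q^{1+\eps}$. The contribution of each $X$ is therefore $O(q^\eps\Theta^{1/2})$.

\subsection{Conclusion}
Put $L=q^{2\delta+2\eps}$. The lower bound for $M_1M_2M_3$ gives
\[
1\le H\le q^{\frac{1+2\delta}3+\eps}\le q^{\frac38+\eps},\qquad\frac{HX}Y\le L.
\]
If $Y/X\ge L$, case (A) of Theorem \ref{thm:tri} and \eqref{eq:delta} give
\[
\Theta\le\frac1L+q^{-\frac18+\eps}+q^{-4\delta}\ll q^{-2\delta+\eps}.
\]
If $Y/X<L$, then $X/Y\le L/H\le L$ and $H\le LY/X\le L^2$. Case (B) gives
\[
\Theta\le\frac1L+L^3q^{-\frac12}+Lq^{-4\delta}\ll q^{-2\delta+6\eps},
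\]
since $6\delta-\frac12\le-2\delta$. In both cases \eqref{eq:piece} is $O(q^{-\delta+\eps})$ after renaming $\eps$. This proves Theorem \ref{thm:cubic}.\qed

\end{document}
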